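\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oU}{\overline{U}}
\newcommand{\uU}{\underline{U}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}
\title{Systems of Integro-PDEs with Interconnected Obstacles:\\ an Elementary Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
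\maketitle

\begin{abstract}
Hamad\`ene and Zhao proved that the system of integro-partial differential equations with interconnected obstacles attached to a L\'evy-driven switching problem has a unique continuous viscosity solution of polynomial growth. We give a short, self-contained proof of their theorem, without their monotonicity conditions on the generators. It uses no stochastic calculus, no Perron method and no Jensen--Ishii lemma. The main tool is a maximum principle for a pair made of a viscosity supersolution and a limit of supersolutions of the Euler scheme. This one lemma gives existence, continuity and uniqueness.
\end{abstract}

\section{Introduction}
We consider the following system of integro-partial differential equations (IPDEs for short), with unknown $u=(u_1,\dots,u_m)$: for $i\in A:=\{1,\dots,m\}$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\min\big\{u_i(t,x)-\max\limits_{j\ne i}(u_j(t,x)-g_{ij}(t,x));\\[4pt]
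\qquad\quad-\partial_tu_i(t,x)-\cL u_i(t,x)-f_i(t,x,u(t,x))\big\}=0,\quad (t,x)\in[0,T)\times\R,\\[4pt]
u_i(T,x)=h_i(x).
\end{array}\right.
\end{equation}
Here $\cL$ is the generator of the equation $dX_s=b(s,X_s)ds+\sigma(s,X_{s-})dL_s$, and $L$ is a L\'evy process. When $f$ does not depend on $u$, \eqref{sys} is the Hamilton--Jacobi--Bellman system of a controller who earns $f_i$ per unit of time in mode $i$, pays $g_{ij}$ to pass from mode $i$ to mode $j$, and receives $h_i$ at time $T$. The costs $g_{ij}$ are only continuous, and they may vanish provided that no loop of switches is free.

The main result of Hamad\`ene and Zhao \cite[Theorem 4.2]{HZ} is that \eqref{sys} has a unique continuous viscosity solution of polynomial growth when each $f_i$ is non-decreasing in $u_j$, $j\neq i$. Their Theorem 4.3 treats the non-increasing case. As in the Brownian setting \cite{HM}, they build the solution from a system of reflected backward stochastic differential equations (BSDEs), and they prove comparison with the non-local Jensen--Ishii lemma \cite{BI,JK}. Later work by BSDE methods removes monotonicity conditions, in particular the one in $u_j$ for Brownian noise \cite{HMN1}, and allows further arguments in the generators \cite{HMN2,HMN3}.

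There is also an analytic approach. After the study of constant costs in \cite{BJK}, Lundstr\"om, Nystr\"om and Olofsson \cite{LNO} and Lundstr\"om, Olofsson and \"Onskog \cite{LOO} combined the non-local Jensen--Ishii lemma with Perron's method. They allow costs of either sign and higher dimensions. However, their equations are coupled through the obstacles only, and their barriers need a triangle inequality and more than continuity from the costs.

Our objective is to prove the theorem of \cite{HZ} without either of these theories. The idea is never to compare two arbitrary viscosity solutions with each other. We compare each of them with the solution of an explicit recursion, the Euler scheme. The recursion holds pointwise and involves no derivative, so an inf-convolution and a mollification turn its solution into a test function (Lemma \ref{key}). Apart from calculus and the L\'evy--Khintchine formula, we use only L\'evy's continuity theorem, the Arzel\`a--Ascoli theorem and the Banach fixed point theorem. We do not revisit the results of \cite{HZ} on reflected BSDEs, nor the probabilistic representation of the solution.

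Several ingredients are borrowed. Half-relaxed limits of monotone schemes are used as in Barles and Souganidis \cite{BS}, where the comparison principle is a hypothesis. Proving uniqueness by comparison with one constructed solution goes back to Lions \cite{Li}. Mollifying an inequality which holds with perturbed coefficients is Krylov's method of shaking the coefficients \cite{Kr}, developed for error estimates in \cite{BJ}. Here the shaking is supplied by the inf-convolution; see \cite{Is} for a related regularization of linear equations. Driving two points by the same noise is the classical synchronous coupling, and couplings are used systematically for comparison principles in \cite{DFKN}. Lemma \ref{loop} is the usual no-loop argument \cite{IK,HM}, and freezing $u$ in $f$ to get a contraction is done in \cite{HZ} at the level of BSDEs. Our contribution is Lemma \ref{key} and the proof built on it.

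Section 2 contains the assumptions. In Section 3 we solve the discrete system when $f$ does not depend on $u$. In Section 4 we prove the maximum principle, pass to the limit, and deduce the main result, Theorem \ref{main}. A short Appendix checks two points concerning the definition of viscosity solutions.

\section{Preliminaries}
We fix $T>0$ and $m\ge2$, and write $z=(t,x)$, $z_0=(t_0,x_0)$, and so on. The space $\R^m$ carries the maximum norm and the componentwise order. A \emph{strip} is a set $J\times\R$ with $J$ a bounded interval. It is a strip \emph{around} $z_0$ if $t_0$ is interior to $J$. A function on a strip has \emph{polynomial growth} if it is bounded by $C(1+|x|^q)$ for some $C,q$. A \emph{test function} is a function of class $\mathcal C^{1,2}$ and of polynomial growth on a strip. No growth condition is put on its derivatives.

Let $L$ be a real L\'evy process with Gaussian coefficient $\varpi\ge0$ and L\'evy measure $\Pi$.

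\medskip\noindent{\bf Assumptions (A1):}

(i) $\int_\R|y|^k\,\Pi(dy)<\infty$ for every $k\geq2$;

(ii) $b$ and $\sigma$ are continuous on $[0,T]\times\R$, and Lipschitz in $x$ uniformly in $t$.

\medskip\noindent{\bf Assumptions (A2):}

(I) The map $f=(f_i)_{i\in A}:[0,T]\times\R\times\R^m\to\R^m$ is continuous, $f(\cdot,0)$ has polynomial growth, and $|f(z,a)-f(z,a')|\le\kappa|a-a'|$ for a constant $\kappa>0$.

(II) The $g_{ij}$, $i\ne j$, are continuous and non-negative on $[0,T]\times\R$. For every $z$ and all distinct indices $i_1,\dots,i_k$, $k\ge2$, we have $g_{i_1i_2}(z)+\dots+g_{i_ki_1}(z)>0$.

(III) The $h_i$ are continuous, of polynomial growth, and $h_i(x)\ge h_j(x)-g_{ij}(T,x)$ for $j\ne i$.

\medskip
These assumptions are in force throughout. We extend $b,\sigma,g_{ij}$ to $\R^2$ by making them constant in $t$ for $t\le0$ and for $t\geq T$. Put $\beta:=b+\sigma\E[L_1]$. The operator in \eqref{sys} is
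\[
\cL\varphi=\beta\,\partial_x\varphi+\tfrac12\varpi^2\sigma^2\partial^2_{xx}\varphi
+\int_\R\big[\varphi(t,x+\sigma y)-\varphi(t,x)-\sigma y\,\partial_x\varphi(t,x)\big]\Pi(dy),
\]
and we set $\cG:=\partial_t+\cL$. It is convenient to merge the last two terms by means of Kolmogorov's canonical measure $\nu(dy):=\varpi^2\delta_0(dy)+y^2\Pi(dy)$, which is finite and has moments of all orders. For a test function $\varphi$ let
\[
R_\varphi(z,s,y):=s^2\int_0^1(1-r)\,\partial^2_{xx}\varphi(t,x+rsy)\,dr .
\]
By Taylor's formula,
\begin{gather}
y^2R_\varphi(z,s,y)=\varphi(t,x+sy)-\varphi(z)-sy\,\partial_x\varphi(z),\label{taylor}\\
\cG\varphi(z)=\partial_t\varphi(z)+\beta(z)\partial_x\varphi(z)+\int_\R R_\varphi(z,\sigma(z),y)\,\nu(dy).\label{gen}
\end{gather}
The function $R_\varphi$ is continuous. By \eqref{taylor} it has polynomial growth in $y$, locally uniformly in $(z,s)$. Hence $\cG\varphi$ is continuous. Moreover $\cG\varphi(z_0)\le0$ if $\varphi$ attains at $z_0$ its maximum over a strip around $z_0$.

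For $a\in\R^m$ we write $\cO_i(z,a):=\max_{j\ne i}(a_j-g_{ij}(z))$. The absence of free loops is used only through the next lemma.

\begin{lem}\label{loop}
Let $a,a'\in\R^m$ with $a'_i\ge\cO_i(z,a')$ for all $i$. Then some index $i$ maximizing $a_i-a'_i$ satisfies $a_i>\cO_i(z,a)$.
\end{lem}
\begin{proof}
Otherwise each maximizer $i$ admits $j\ne i$ with $g_{ij}(z)\le a_j-a_i$. Since $a'_j-a'_i\le g_{ij}(z)$, the index $j$ is a maximizer too. Iterating, we find a loop whose total cost is at most $0$, which contradicts (A2)(II).
\end{proof}

\section{Discrete systems with interconnected obstacles}
\subsection{The Euler operator}
For $n\ge1$ define the centered variable $\ell_n:=L_{1/n}-\E[L_{1/n}]$ and
\[
\eta_n(z):=\tfrac1n\beta(z)+\sigma(z)\ell_n,\qquad \xi_n(z):=\big(\tfrac1n,\eta_n(z)\big),\qquad
\cG_nv(z):=n\big(\E[v(z+\xi_n(z))]-v(z)\big).
\]
Let $\nu_n(dy):=ny^2\,\mathbf P(\ell_n\in dy)$, and let $\Psi$ be the characteristic exponent of $L_t-t\E[L_1]$. The L\'evy--Khintchine formula shows that $\Psi$ is smooth, with $\Psi(0)=\Psi'(0)=0$ and $-\Psi''=\widehat\nu$, the Fourier transform of $\nu$. Therefore
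\[
\widehat\nu_n=-n\,(e^{\Psi/n})''=\big(\widehat\nu-\tfrac1n(\Psi')^2\big)e^{\Psi/n}.
\]
This converges pointwise to $\widehat\nu$, and each of its derivatives at $0$ is bounded in $n$. So $\nu_n\to\nu$ weakly, and each absolute moment of $\nu_n$ is bounded in $n$. In particular $n\E|\ell_n|^k\le C_k$ for $k\ge2$. As $\beta$ and $\sigma$ have linear growth,
\begin{equation}\label{mom}
n|\E[\eta_n(z)]|\le C(1+|x|),\qquad n\E|\eta_n(z)|^k\le C_k(1+|x|)^k\quad(k\ge2).
\end{equation}

\begin{lem}\label{cons}
Let $\varphi_n,\varphi$ be test functions on a strip around $z$, with a common polynomial bound, such that $\varphi_n\to\varphi$ in $\mathcal C^{1,2}$ on compact sets. If $z_n\to z$, then $\cG_n\varphi_n(z_n)\to\cG\varphi(z)$.
\end{lem}
\begin{proof}
Put $\tilde z_n:=z_n+\frac1n(1,\beta(z_n))$. Since $\ell_n$ is centered, \eqref{taylor} gives
\[
\cG_n\varphi_n(z_n)=n\big(\varphi_n(\tilde z_n)-\varphi_n(z_n)\big)+\int_\R R_{\varphi_n}(\tilde z_n,\sigma(z_n),y)\,\nu_n(dy).
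\]
The first term tends to $\partial_t\varphi(z)+\beta(z)\partial_x\varphi(z)$. The integrands converge locally uniformly in $y$ to $R_\varphi(z,\sigma(z),y)$, and have a common polynomial bound by \eqref{taylor}. The properties of $\nu_n$ and \eqref{gen} give the result.
\end{proof}

\begin{lem}\label{weight}
For each even $p\ge2$ and each $\mu>0$ there is $\lambda>0$ such that the weight $\Lambda(z):=e^{\lambda(T-t)}(1+x^p)$ satisfies $\cG_n\Lambda\le-\mu\Lambda$ for $n\ge2\mu$, and $\cG\Lambda\le-\mu\Lambda$.
\end{lem}
\begin{proof}
The binomial formula and \eqref{mom} give $\E[1+(x+\eta_n(z))^p]\le e^{C/n}(1+x^p)$. With $\lambda=C+2\mu$ we get $\E[\Lambda(z+\xi_n(z))]\le e^{-2\mu/n}\Lambda(z)\le(1-\mu/n)\Lambda(z)$ for $n\geq 2\mu$. The last claim follows from Lemma \ref{cons}.
\end{proof}

Given such a weight, we write $\|v\|:=\sup_{[0,T]\times\R}|v|/\Lambda$.

\subsection{The discrete system and its half-relaxed limits}
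Let $F:[0,T]\times\R\to\R^m$ be continuous and of polynomial growth, and extend it by $F(t,x):=F(0,x)$ for $t<0$. We work on $Q:=[-1,T+1]\times\R$, so that $t=0$ is an interior time.

Let $d_{ij}(z)\geq0$ be the least total cost at $z$ of a chain of switches from $i$ to $j$, with $d_{ii}=0$. It is a minimum over finitely many chains, so it is continuous. Define Borel functions $U^n=U^{n,F}$ on $Q$, by backward induction over time intervals of length $1/n$, as follows: $U^n(z):=h(x)$ for $t\ge T$, and for $t<T$,
\begin{equation}\label{scheme}
U^n_i(z):=\max_{j\in A}\big(Z^n_j(z)-d_{ij}(z)\big),\qquad Z^n_j(z):=\E[U^n_j(z+\xi_n(z))]+\tfrac1nF_j(z).
\end{equation}

\begin{propo}\label{disc}
{\rm(i)} For $t<T$ we have $U^n_i=\max\{Z^n_i,\cO_i(z,U^n)\}$, that is,
\begin{equation}\label{dsys}
\min\big\{U^n_i(z)-\cO_i(z,U^n(z));\ -\cG_nU^n_i(z)-F_i(z)\big\}=0 .
\end{equation}
{\rm(ii)} Let $\Lambda$ be as in Lemma \ref{weight}, with $\|h\|$, $\|F\|$ and $\|F'\|$ finite, where $F'$ is a second source term. There is a constant $C$ such that, on $Q$ and for all $n\ge2\mu$,
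\begin{equation}\label{stab}
|U^{n,F}|\le C\Lambda,\qquad |U^{n,F}-U^{n,F'}|\le\mu^{-1}\|F-F'\|\,\Lambda .
\end{equation}
\end{propo}
\begin{proof}
(i) We have $\cO_i(z,U^n)=\max_j\big(Z^n_j-\min_{k\ne i}(g_{ik}+d_{kj})\big)$. The inner minimum equals $d_{ij}$ if $j\ne i$, and is non-negative if $j=i$.

(ii) Let $U'^n$ be defined by the same recursion from data $(F',h')$. Suppose that $|F-F'|\le c\mu\Lambda$ for $t<T$ and $|h-h'|\le c\Lambda$ for $T\le t\le T+1$. The map $Z^n\mapsto U^n$ in \eqref{scheme} is $1$-Lipschitz, and $c(1-\frac\mu n)\Lambda+\frac1nc\mu\Lambda=c\Lambda$. So $|U^n-U'^n|\le c\Lambda$ by backward induction. Taking $h'=h$ gives the second bound. Taking $(F',h')=(0,0)$, for which $U'^n=0$, gives the first.
\end{proof}

We can thus define, componentwise on $Q$, the half-relaxed limits
\[
\oU(z):=\limsup_{n\to\infty,\ z'\to z}U^n(z'),\qquad \uU(z):=\liminf_{n\to\infty,\ z'\to z}U^n(z').
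\]
They have polynomial growth, $\oU$ is upper semicontinuous (usc), $\uU$ is lower semicontinuous (lsc), and $\uU\le\oU$.

\begin{propo}\label{term}
For every $x_0\in\R$, $\oU(T,x_0)=\uU(T,x_0)=h(x_0)$.
\end{propo}
\begin{proof}
Let $z_0=(T,x_0)$, $i\in A$ and $c>\max\{h_i(x_0),\cO_i(z_0,\oU(z_0))\}$. There is $\delta\in(0,1)$ such that, for large $n$, we have $h_i(x)\le c$ and $\cO_i(z,U^n(z))\le c$ on the box $|t-T|\le\delta$, $|x-x_0|\le\delta$. With $p$ as in Proposition \ref{disc}, set
\[
B_n(z):=c+K(x-x_0)^p+K'\big(T+\tfrac1n-t\big),\qquad T-\delta\le t\le T+\tfrac1n .
\]
By \eqref{stab} we can choose $K\ge0$, independent of $n$, so that $U^n_i\le B_n$ when $|x-x_0|\ge\delta$. By \eqref{mom} we can then choose $K'\ge0$, independent of $n$, so that $-\cG_nB_n\ge F_i$ at the points of the box with $t<T$.

We claim that $U^n_i\le B_n$ on the whole domain of $B_n$. This is clear for $t\ge T$ and for $|x-x_0|\geq\delta$. At any other point, if the claim holds at time $t+\frac1n$, Proposition \ref{disc}(i) gives
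\[
U^n_i(z)\le\max\big\{\E[B_n(z+\xi_n(z))]+\tfrac1nF_i(z),\ c\big\}\le B_n(z).
\]
The claim follows by backward induction, and it yields $\oU_i(z_0)\le c$. Hence
\[
\oU_i(z_0)\le\max\{h_i(x_0),\cO_i(z_0,\oU(z_0))\}\quad\text{for all }i .
\]
Lemma \ref{loop}, with $a=\oU(z_0)$ and $a'=h(x_0)$, now shows that $\oU(z_0)\le h(x_0)$.

For the lower bound, apply the same barrier to $-U^n_i$, with $-F_i$ in place of $F_i$ and $c>-h_i(x_0)$. The obstacle plays no role here, since $-U^n_i\le-Z^n_i$. We get $\uU_i(z_0)\ge h_i(x_0)$.
\end{proof}

\section{Existence and uniqueness for the system of IPDEs}
A test function $\varphi$ \emph{touches $v$ from above} (resp.\ \emph{below}) at $z$ if $v-\varphi$ attains at $z$ its maximum (resp.\ minimum) over some strip around $z$.

\begin{defi}\label{visc}
A function $u:(0,T]\times\R\to\R^m$ of polynomial growth with usc (resp.\ lsc) components is a viscosity \emph{subsolution} (resp.\ \emph{supersolution}) of \eqref{sys} if $u(T,\cdot)\le h$ (resp.\ $\ge h$) and
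\[
\min\big\{u_i(z)-\cO_i(z,u(z));\ -\cG\varphi(z)-f_i(z,u(z))\big\}\le0\quad(\text{resp. }\ge0)
\]
whenever $i\in A$, $0<t<T$ and $\varphi$ touches $u_i$ from above (resp.\ below) at $z$. A continuous function on $[0,T]\times\R$ with both properties is a continuous viscosity \emph{solution}.
\end{defi}

This is equivalent to the definition of \cite{HZ}; see Lemma \ref{app}. We denote by $(S_F)$ the system \eqref{sys} with $F_i(z)$ in place of $f_i(z,u(z))$. For $(S_F)$ we also use Definition \ref{visc} on $(-1,T]\times\R$.

\subsection{A maximum principle}
We need two ways of saying that $-\cG v\ge c$ at a point.

\begin{defi}\label{VD}
Let $v$ be lsc and of polynomial growth on an open strip around $z_0$, and let $c\in\R$.

(i) The function $v$ satisfies $\mathrm V(z_0,c)$ if $\liminf_k(-\cG\varphi_k(z_k))\ge c$ whenever $z_k\to z_0$, $v(z_k)\to v(z_0)$ and $\varphi_k$ touches $v$ from below at $z_k$.

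(ii) It satisfies $\mathrm D(z_0,c)$ if it is the lower half-relaxed limit of Borel functions $v^n$ with a common polynomial bound, such that $\liminf_k(-\cG_{n_k}v^{n_k}(z_k))\ge c$ whenever $n_k\to\infty$, $z_k\to z_0$ and $v^{n_k}(z_k)\to v(z_0)$.
\end{defi}

\begin{rem}\label{add}
By the properties listed after \eqref{gen}, a test function $\varphi$ satisfies $\mathrm V(z_0,-\cG\varphi(z_0))$. Adding $\varphi$ to $v$ preserves each of the two properties, with $c$ replaced by $c-\cG\varphi(z_0)$. For V this follows from the continuity of $\cG\varphi$, and for D from Lemma \ref{cons}.
\end{rem}

\begin{lem}\label{key}
Let $v$ satisfy $\mathrm D(z_0,c)$ and let $w$ satisfy $\mathrm V(z_0,c')$. If $v+w$ attains at $z_0$ its minimum over a strip around $z_0$, then $c+c'\le0$.
\end{lem}
\begin{proof}
Let $S$ be a closed strip around $z_0$ on which $v+w$ is minimal at $z_0$. Put $\chi(z):=(t-t_0)^2+(x-x_0)^p$, with $p$ even and larger than the growth exponents of $v^n$ and $w$. By Remark \ref{add}, it suffices to prove the lemma for $v^n+\theta\chi$ and $w+\theta\chi$, and then to let $\theta\downarrow0$. After subtracting constants, we may therefore assume that
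\begin{equation}\label{norm}
v(z_0)=w(z_0)=0,\qquad v+w>0\ \text{ on }S\setminus\{z_0\},\qquad v^n,\,w\ge|x|-C\ \text{ on }S.
\end{equation}
Below, $C$ does not depend on $\eps$ or $n$.

\step1 \emph{A test function for $w$.} Fix $\eps\in(0,1)$. By (A1)(ii) there is $N\ge1/\eps$ such that
\begin{equation}\label{coef}
|\beta(z)-\beta(z')|+|\sigma(z)-\sigma(z')|\le C|x-x'|+\eps\quad\text{if }|x-x_0|\le1\text{ and }N|t-t'|\le1 .
\end{equation}
Define on $\R^2$
\[
\psi(z):=N|t|+\frac{\sqrt{1+x^2}-1}{\eps},\qquad W_n(z):=\inf_{z'\in S}\big(v^n(z')+\psi(z-z')\big).
\]
The function $\psi$ is Lipschitz, and the $W_n$ are bounded below by $-C$ and have the same Lipschitz constant as $\psi$. Pick $r\in(0,\eps]$ so that all these functions vary by at most $\eps$ between points at distance at most $r$. Let $\rho$ be a smooth probability density supported in the ball of radius $r$ centered at $0$.

Along some subsequence there are points $z_n\to z_0$ with $v^n(z_n)\to0$. By the Arzel\`a--Ascoli theorem, along a further subsequence $W_n$ converges locally uniformly to a function $W$, and $W(z_0)\le0$. Let $\varphi_n:=W_n*\rho$ and $\varphi:=W*\rho$. These are smooth functions with a common linear bound, $\varphi_n\to\varphi$ in $\mathcal C^{1,2}$ on compact sets, and $|\varphi-W|\le\eps$.

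By \eqref{norm}, $w+\varphi$ attains its minimum over $S$ at some point $z$, and
\begin{equation}\label{min}
w(z)+\varphi(z)\le\varphi(z_0)\le\eps .
\end{equation}
Using Lemma \ref{cons}, fix $n\ge1/\eps$ in the subsequence with $W_n(z)\le W(z)+\eps$ and $\cG_n\varphi_n(z)\ge\cG\varphi(z)-\eps$. By Fubini's theorem,
\[
\cG_n\varphi_n(z)=\int_{\R^2} n\big(\E[W_n(z-\zeta+\xi_n(z))]-W_n(z-\zeta)\big)\rho(\zeta)\,d\zeta .
\]
The integrand is at least its average somewhere. So there is $\hat z$ with $|\hat z-z|\le r$ and
\begin{equation}\label{hat}
\cG\varphi(z)-\eps\le n\big(\E[W_n(\hat z+\xi_n(z))]-W_n(\hat z)\big).
\end{equation}
Note that the increment in \eqref{hat} starts from $\hat z$ but has its coefficients frozen at $z$. Finally, choose $z'\in S$ with
\begin{equation}\label{near}
v^n(z')+\psi(\hat z-z')\le W_n(\hat z)+\eps/n .
\end{equation}

\step2 \emph{Location of the points.} We now let $\eps\to0$ along a sequence, remembering that $n,\psi,\varphi,z,\hat z,z'$ depend on $\eps$. By \eqref{near}, the choices of $r$ and $n$, and \eqref{min},
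\begin{equation}\label{three}
w(z)+v^n(z')+\psi(z-z')\le w(z)+W_n(z)+3\eps\le w(z)+\varphi(z)+5\eps\le6\eps .
\end{equation}
In view of \eqref{norm}, $z$, $z'$ and $\psi(z-z')$ remain bounded, and this forces $z-z'\to0$. Any cluster point $\bar z$ of $z$ satisfies $w(\bar z)+v(\bar z)\le0$, so $\bar z=z_0$. Thus $z,z'\to z_0$. Each of the three terms on the left of \eqref{three} then has a non-negative lower limit, so all three tend to $0$. In other words,
\begin{equation}\label{lim}
w(z)\to w(z_0),\qquad v^n(z')\to v(z_0),\qquad N|t-t'|\to0,\qquad |x-x'|^2/\eps\to0 .
\end{equation}

\step3 \emph{The same noise at both points.} For small $\eps$ we have $z'+\xi_n(z')\in S$, and this point can be used in the infimum defining $W_n(\hat z+\xi_n(z))$. With $\Delta:=\eta_n(z)-\eta_n(z')$, this gives
\[
W_n(\hat z+\xi_n(z))\le v^n(z'+\xi_n(z'))+\psi\big(\hat z-z'+(0,\Delta)\big).
\]
Take expectations and use \eqref{hat} and \eqref{near}:
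\begin{equation}\label{last}
\cG\varphi(z)-\cG_nv^n(z')\le2\eps+n\,\E\big[\psi(\hat z-z'+(0,\Delta))-\psi(\hat z-z')\big].
\end{equation}
By \eqref{lim}, \eqref{coef} applies for small $\eps$. Writing $e:=|x-x'|+\eps$, we therefore have
\[
|\hat x-x'|\le e,\qquad n|\E[\Delta]|\le Ce,\qquad n\E[\Delta^2]\le Ce^2 .
\]
The function $k(x)=\sqrt{1+x^2}$ satisfies $|k'(x)|\le|x|$ and $k''\le1$. So the last term of \eqref{last} is at most
\[
\eps^{-1}\big(e\,n|\E[\Delta]|+\tfrac12n\E[\Delta^2]\big)\le Ce^2/\eps,
\]
which tends to $0$ by \eqref{lim}.

On the other hand, for small $\eps$ the point $z$ is interior to $S$, so $-\varphi$ touches $w$ from below at $z$. By \eqref{lim} and Definition \ref{VD}, $\liminf\cG\varphi(z)\ge c'$ and $\liminf(-\cG_nv^n(z'))\ge c$. Hence \eqref{last} yields $c+c'\le0$.
\end{proof}

\subsection{Existence and uniqueness when the generators do not depend on $u$}
Let $F$, $\oU$, $\uU$ be as in Section 3.2, and let $t_*\in\{-1,0\}$. Let $u$ be a subsolution and $w$ a supersolution of $(S_F)$ on $(t_*,T]\times\R$. For $t_*<t_0<T$ and $i\in A$ the following statements hold.
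\begin{itemize}
\item[(a)] $w_i$ satisfies $\mathrm V(z_0,F_i(z_0))$, and $\uU_i$ satisfies $\mathrm D(z_0,F_i(z_0))$.
\item[(b)] If $u_i(z_0)>\cO_i(z_0,u(z_0))$, then $-u_i$ satisfies $\mathrm V(z_0,-F_i(z_0))$.
\item[(c)] If $\oU_i(z_0)>\cO_i(z_0,\oU(z_0))$, then $-\oU_i$ satisfies $\mathrm D(z_0,-F_i(z_0))$.
\end{itemize}
Indeed, (a) is immediate from Definition \ref{visc} and \eqref{dsys}. For (b), let $z_k\to z_0$ with $u_i(z_k)\to u_i(z_0)$. As the $u_j$ are usc, $u_i(z_k)>\cO_i(z_k,u(z_k))$ for large $k$, and Definition \ref{visc} applies. For (c), if $U^{n_k}_i(z_k)\to\oU_i(z_0)$, then in the same way $U^{n_k}_i(z_k)>\cO_i(z_k,U^{n_k}(z_k))$ for large $k$. By \eqref{dsys} we then have $-\cG_{n_k}U^{n_k}_i(z_k)=F_i(z_k)$.

\begin{propo}\label{frozen}
The limits $\oU$ and $\uU$ coincide on $[0,T]\times\R$. Their common value $U^F$ is a continuous viscosity solution of $(S_F)$ of polynomial growth. Every subsolution $u$ and every supersolution $w$ of $(S_F)$ satisfy $u\le U^F\le w$ on $(0,T]\times\R$.
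\end{propo}
\begin{proof}
\underline{Step 1}: \emph{$\uU$ is a supersolution and $\oU$ is a subsolution on $(-1,T]\times\R$.} The terminal conditions are given by Proposition \ref{term}. The inequality $U^n_i\ge U^n_j-g_{ij}$ passes to the lower limit, so $\uU_i\ge\cO_i(\cdot,\uU)$.

If $\varphi$ touches $\uU_i$ from below at $z_0$, apply Lemma \ref{key} to the pair $(\uU_i,-\varphi)$. By (a) and Remark \ref{add}, it gives $F_i(z_0)+\cG\varphi(z_0)\le0$. If $\varphi$ touches $\oU_i$ from above at $z_0$ and $\oU_i(z_0)>\cO_i(z_0,\oU(z_0))$, apply the lemma to $(-\oU_i,\varphi)$. By (c), it gives $-F_i(z_0)-\cG\varphi(z_0)\le0$.

\step2 \emph{Let $u$ be a subsolution and $w$ a supersolution on $(t_*,T]\times\R$. If $u=\oU$ or $w=\uU$, then $u\le w$.} Take $\Lambda$ from Lemma \ref{weight}, with $p$ larger than the growth exponents of $u$ and $w$. Put $\Gamma:=\Lambda+1/(t-t_*)$, so that $\cG\Gamma<0$.

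Suppose that $u\le w$ fails. Then, for a small $\theta>0$, the usc function $\max_j(u_j-w_j)-\theta\Gamma$ attains a positive maximum over $(t_*,T]\times\R$ at some point $z_0$. We have $t_0<T$ because of the terminal conditions. By Lemma \ref{app}(ii), $w_j(z_0)\ge\cO_j(z_0,w(z_0))$ for all $j$. Lemma \ref{loop} then provides an index $i$ which maximizes $u_i(z_0)-w_i(z_0)$ and satisfies $u_i(z_0)>\cO_i(z_0,u(z_0))$.

The sum of $-u_i$ and $w_i+\theta\Gamma$ is minimal at $z_0$. By (a)--(c) and Remark \ref{add}, one of these two functions satisfies D at $z_0$ and the other satisfies V. The constants are $-F_i(z_0)$ for the first function and $F_i(z_0)-\theta\cG\Gamma(z_0)$ for the second. Lemma \ref{key} gives $-\theta\cG\Gamma(z_0)\le0$, a contradiction.

\step3 By Steps 1 and 2 with $t_*=-1$, we have $\oU\le\uU$ on $(-1,T]\times\R$. So these functions are equal there, hence continuous, and they solve $(S_F)$. Step 2 with $t_*=0$ gives the last assertion.
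\end{proof}

By continuity at $t=0$, $U^F$ is the only continuous solution of $(S_F)$ of polynomial growth. Letting $n\to\infty$ in \eqref{stab}, we also obtain, for any weight as in Proposition \ref{disc}(ii),
\begin{equation}\label{lip}
\|U^F\|<\infty,\qquad \|U^F-U^{F'}\|\le\mu^{-1}\|F-F'\| .
\end{equation}

\subsection{The main result}
\begin{thm}\label{main}
Under Assumptions {\rm(A1)} and {\rm(A2)}, the system \eqref{sys} has a unique continuous viscosity solution of polynomial growth.
\end{thm}
\begin{proof}
Take $\Lambda$ from Lemma \ref{weight}, with $\mu=2\kappa$ and with $p$ so large that $\|h\|$ and $\|f(\cdot,0)\|$ are finite. Let $E_p$ be the Banach space of continuous maps $v:[0,T]\times\R\to\R^m$ with $\|v\|<\infty$. For $v\in E_p$ set $\Theta(v):=U^{f(\cdot,v)}$. By \eqref{lip}, $\Theta$ maps $E_p$ into itself and
\[
\|\Theta(v)-\Theta(v')\|\le\mu^{-1}\kappa\|v-v'\|=\tfrac12\|v-v'\| .
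\]
A function $v\in E_p$ solves \eqref{sys} if and only if it solves $(S_F)$ with $F=f(\cdot,v)$. By Proposition \ref{frozen}, this happens if and only if $\Theta(v)=v$. So \eqref{sys} has exactly one solution in $E_p$. Any two continuous solutions of polynomial growth lie in the same $E_p$ for $p$ large, and are therefore equal.
\end{proof}

\begin{rem}
Theorem \ref{main} contains Theorems 4.2 and 4.3 of \cite{HZ}. Those statements assume in addition that $f_i$ is monotone in the $u_j$, $j\ne i$, that $\sigma$ is bounded, that the $g_{ij}$ have polynomial growth, and that $\Pi$ has an exponential moment away from the origin.
\end{rem}

In the monotone case we also recover the comparison principle of \cite[Proposition 4.1]{HZ}, and with it uniqueness among discontinuous solutions. The time $t=0$ is left out because no inequality is tested there.

\begin{cor}
Assume moreover that each $f_i(z,a)$ is non-decreasing in $a_j$ for $j\ne i$. If $u$ is a subsolution and $w$ a supersolution of \eqref{sys}, then $u\le w$ on $(0,T]\times\R$.
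\end{cor}
\begin{proof}
Let $v$ be the solution given by Theorem \ref{main}. Choose $\Lambda$ as in its proof, with $p$ so large that $|u|$ and $|w|$ are bounded by multiples of $\Lambda$. Let $\tilde u:=u\vee v$ and $c:=\sup_{(0,T]\times\R}|\tilde u-v|/\Lambda$. Put $F_i:=f_i(\cdot,v)+\kappa c\Lambda$.

Suppose that $\varphi$ touches $\tilde u_i$ from above at $z$ and that $\tilde u_i(z)>\cO_i(z,\tilde u(z))$. Pick $q\in\{u,v\}$ with $q_i(z)=\tilde u_i(z)$. As $q\le\tilde u$, the function $\varphi$ touches $q_i$ from above at $z$, and $q_i(z)>\cO_i(z,q(z))$. Hence
\[
-\cG\varphi(z)\le f_i(z,q(z))\le f_i(z,\tilde u(z))\le F_i(z).
\]
So $\tilde u$ is a subsolution of $(S_F)$. Proposition \ref{frozen} and \eqref{lip} give $\tilde u\le U^F\le v+\frac12c\Lambda$. Thus $c=0$, that is, $u\le v$. The same argument with $w\wedge v$ and the source term $f_i(\cdot,v)-\kappa c'\Lambda$, where $c':=\sup|w\wedge v-v|/\Lambda$, gives $v\le w$.
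\end{proof}

\section{Appendix}
In \cite{HZ}, test functions are defined on all of $[0,T]\times\R$ and extrema are taken over that set. Also, Definition \ref{visc} imposes the obstacle inequality on a supersolution only at points where it can be touched. Neither point matters.

\begin{lem}\label{app}
{\rm(i)} Definition \ref{visc} is unchanged if one uses only test functions on $[0,T]\times\R$ and global extrema.

{\rm(ii)} A supersolution $w$ on $(t_*,T]\times\R$ satisfies $w_i(z_0)\ge\cO_i(z_0,w(z_0))$ for all $i$ whenever $t_*<t_0<T$.
\end{lem}
\begin{proof}
(i) Let $\varphi$ touch $u_i$ from above at $z_0$ on $J\times\R$. After adding a constant, $\varphi(z_0)=u_i(z_0)$. Choose $C$ and an even $p$ with $u_i\le C(1+x^p)$. Let $\alpha(t)\in[0,1]$ be smooth, supported in the interior of $J$, and equal to $1$ near $t_0$. Then $\alpha\varphi+(1-\alpha)C(1+x^p)$ is a test function on $[0,T]\times\R$ which lies above $u_i$. It agrees with $\varphi$ on a strip around $z_0$, so $\cG$ takes the same value at $z_0$ on both functions. Touching from below is symmetric.

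(ii) Let $\chi(z):=(t-t_0)^2+(x-x_0)^p$, with $p$ even and larger than the growth exponent of $w$. Let $z_k$ minimize $w_i+k\chi$ over a fixed closed strip around $z_0$. Then $w_i(z_k)\le w_i(z_0)$ and $z_k\to z_0$. For large $k$ the function $-k\chi$ touches $w_i$ from below at $z_k$, so $w_i(z_0)\ge w_i(z_k)\ge w_j(z_k)-g_{ij}(z_k)$ for all $j\neq i$. We conclude by the lower semicontinuity of $w_j$.
\end{proof}

\end{document}
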